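\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of an explicit bound on the 1-line]{A short proof of an explicit bound for the Riemann zeta-function on the 1-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M06, 11L07.}
\keywords{Van der Corput estimate, exponential sums, Riemann zeta function.}

\begin{abstract}
We give a short, self-contained proof of the bound
$|\zeta(1+it)|\le 1.731\log t/\log\log t$, $t\ge3$, of Hiary, Leong and Yang.
A single differencing inequality and a summation by parts take the place of
the Riemann--Siegel formula and of the explicit derivative tests in the literature.
\end{abstract}

\maketitle

\section{Introduction}

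The size of the Riemann zeta-function $\zeta(s)$ on the line $s=1+it$ is governed
by cancellation in the sums $\sum n^{-it}$. Weyl \cite{Weyl} used such cancellation
to prove that
\[
\zeta(1+it)\ll \frac{\log t}{\log\log t}.
\]
Vinogradov's method gives the better order $\log^{2/3}t$, and its explicit forms
\cite{Ford,Trudgian} give $|\zeta(1+it)|\le 62.6\log^{2/3}t$. Because of the large
constant, Weyl's bound is the more useful one over a long range of $t$. It was made
explicit by Hiary, Leong and Yang \cite[Theorem 1]{HLY}, and the purpose of this
paper is to give a simpler proof of their result.

\begin{theorem}\label{main}
Every $t\ge 3$ satisfies
\[
|\zeta(1+it)|\le 1.731\,\frac{\log t}{\log\log t}.
\]
\end{theorem}

The proof in \cite{HLY} uses Patel's explicit Riemann--Siegel formula and two of his
bounds for $\zeta(1+it)$ \cite{Patel}, the third derivative test of Hiary, Patel and
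Yang \cite{HPY}, and the derivative tests of Yang \cite{Yang}, whose constants are
defined recursively. These are combined over five ranges of $t$, with three sets of
numerically tuned parameters. The proof below needs none of these results. It assumes
only the Euler--Maclaurin formula and the usual bound for the harmonic sum, and its
numerical steps can be checked on a pocket calculator.

More recent work has improved the bounds for small $t$. Hoo and Teo \cite{HT} proved
$|\zeta(1+it)|\le\frac12\log t+0.6633$ for $t\ge e$, using the Riemann--Siegel formula
and computation. Christensen and Pratt \cite{CP} used smoothing to obtain
$|\zeta(1+it)|\le\frac13\log t+2\log\log t-1.16$ for $t\ge10^8$. Neither bound implies
the inequality of Theorem~\ref{main} once $\log t\ge28$, and we use neither. The
estimates for $1/\zeta$ and $\zeta'/\zeta$ in \cite[Theorem 2]{HLY} are proved there
by a separate method, and are not considered here.

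\section{Discussion}

We keep the classical plan, found in \cite[Section 5.16]{Titchmarsh} and in \cite{HLY}.
The terms of $\sum n^{-1-it}$ with $n\le t^{1/k}$ are estimated trivially, the others
by derivative tests of order at most $k$, and $k$ grows like $\log\log t$. The whole
difficulty is in the constants, above all for $k\le4$. We obtain them in closed form.

\begin{proposition}\label{prop}
The following bounds hold, the last for every integer $k\ge3$.
\begin{align}
|\zeta(1+it)|&\le 4.7, && 3\le t\le100,\label{small}\\
|\zeta(1+it)|&\le \frac12\log t+1+\frac{4\log t}{\sqrt t}, && t\ge100,\label{half}\\
|\zeta(1+it)|&\le \frac1k\log t+3\cdot2^{k-2}-1, && t\ge\exp(12(k-1)).\label{kth}
\end{align}
\end{proposition}

For example, $k=5$ gives $\frac15\log t+23$ for $t\ge\exp(48)$, where \cite{Patel} has
$\frac15\log t+44.02$. As \eqref{kth} is efficient for small $k$ as well as large, the
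interval $[\exp(16),\exp(662)]$, which has its own treatment in \cite{HLY}, calls for
no special argument.

The main saving is in the second derivative test. The usual proof cuts the sum where
the derivative of the phase $f$ comes close to an integer, and gives the leading
constant $4/\sqrt\pi$; see \cite[Lemma 2.1]{Yang}. We do not cut the sum. Instead we
apply Weyl differencing with the distance between two terms measured by the change in
$f(n)-f(n-1)$. The resulting test, Lemma~\ref{second}, has leading constant $1$, at the
price of a logarithm in the secondary term. It also accepts weights, so that one
application disposes of the terms with $n>\sqrt t$. This replaces the Riemann--Siegel
formula.

The room gained in this way lets us run van der Corput's induction with no
optimisation. In Lemma~\ref{higher} the secondary term is a multiple of
$\lambda^{-1/2}$ for every $k$, and both constants pass through the induction
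unchanged. Finally, we average over the blocks $(x,2x]$ continuously in $x$, so there
are no partition points to keep track of.

The techniques themselves are classical. For equally spaced $u_n$,
Lemma~\ref{differencing} is the Weyl--van der Corput inequality. For general $u_n$ it
is the Cauchy--Schwarz argument familiar from Gallagher's lemma \cite{Gallagher} and
the double large sieve \cite{BI}. The summation by parts in Lemma~\ref{second} is that
of Kusmin and Landau \cite{Landau}. The induction in Lemma~\ref{higher} follows the
pattern of \cite[Theorem 5.13]{Titchmarsh} and \cite{Yang}. Other explicit $k$-th
derivative tests are due to Arias de Reyna \cite{Arias} and to Granville and Ramar\'e
\cite[Proposition 8.2]{GR}; the latter also has logarithms in its secondary term.

\section{Proof of Theorem~\ref{main}}

Write $L=\log t$ and $F(L)=1.731L/\log L$, and note that $L>1$. We have
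\[
F'(L)=1.731\Big(\frac1{\log L}-\frac1{\log^2L}\Big)<\frac12,
\]
and $F$ is concave for $L\ge e^2$. The minimum of $F$ is $F(e)=1.731e>4.7$, so
\eqref{small} proves the theorem for $t\le100$.

For $100\le t\le\exp(24)$ we use \eqref{half}, and must check that
$1+4Le^{-L/2}\le F(L)-L/2$ for $4.6\le L\le 24$. Both sides are decreasing, so the
following table suffices.
\[
\begin{array}{l|cccc}
\text{interval for }L & [4.6,5] & [5,8] & [8,16] & [16,24]\\ \hline
1+4Le^{-L/2}\text{ at the left end is below} & 2.845 & 2.642 & 1.587 & 1.022\\
F(L)-L/2\text{ at the right end is above} & 2.877 & 2.659 & 1.989 & 1.072
\end{array}
\]

For $L\ge24$, let $\ell_k(L)=L/k+3\cdot2^{k-2}-1$ be the bound in \eqref{kth}. Put
$L_2=24$ and $L_k=3k(k+1)2^{k-2}$ for $k\ge3$. Then $L_{k-1}\ge12(k-1)$, so
\eqref{kth} is valid on $[L_{k-1},L_k]$. By concavity it is enough to show that
$\ell_k\le F$ at the two ends of this interval. Now $\ell_3(24)=13<13.07<F(24)$, and
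\[
\ell_k(L_k)=\ell_{k+1}(L_k)=3(k+2)2^{k-2}-1,\qquad(k\ge3).
\]
For $k=3$ this equals $29$, while $F(L_3)=F(72)>29.1$. For $k\ge4$ we have
$L_k\le4^k$, because $L_4=240$ and $L_{k+1}/L_k\le3$. Hence
\[
F(L_k)\ge\frac{1.731}{\log4}\cdot\frac{L_k}{k}>\frac65\cdot3(k+1)2^{k-2}
\ge3(k+2)2^{k-2}.
\]
This proves Theorem~\ref{main}. \qed

\section{Proof of Proposition~\ref{prop}}

Throughout this section,
\[
s=1+it,\qquad L=\log t,\qquad T=\frac t{2\pi},\qquad P(x)=\sum_{n\le x}n^{-s}.
\]
We write $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. If $f(y)=-T\log y$, then
$e(f(n))=n^{-it}$. The lemmas quoted below are proved in Section~\ref{background}.

\subsection{Small $t$}
For an integer $Y\ge1$, the Euler--Maclaurin formula reads
\[
\zeta(s)=P(Y)+\frac{Y^{1-s}}{s-1}-\frac{Y^{-s}}2
+\frac{s(s+1)}2\int_Y^\infty\frac{\{x\}(1-\{x\})}{x^{s+2}}\,dx.
\]
Since $|s(s+1)|\le t^2+3$, it gives
\begin{equation}\label{EM}
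|\zeta(s)-P(Y)|\le\frac1t+\frac1{2Y}+\frac{t^2+3}{16Y^2}.
\end{equation}
With $\gamma=0.5772\ldots$ denoting Euler's constant, we also have
\begin{equation}\label{harmonic}
|P(x)|\le\sum_{n\le x}\frac1n<\log(x+1)+\gamma,\qquad(x\ge0).
\end{equation}
Take $Y=35$. The resulting bound for $|\zeta(s)|$ is convex in $t$, and it is below
$4.6$ at $t=3$ and below $4.696$ at $t=100$. This proves \eqref{small}.

\subsection{The terms with $n>\sqrt t$}
We claim that
\begin{equation}\label{tail}
|\zeta(s)-P(x)|\le0.415+\frac{3.5L}{\sqrt t},
\qquad(t\ge100,\ \sqrt t\le x\le2\sqrt t).
\end{equation}
Taking $x=\sqrt t$ and using \eqref{harmonic} then gives \eqref{half}.

To prove the claim, apply Lemma~\ref{second} with $a=\lfloor x\rfloor+1$,
$b=\lceil2t\rceil$, $N=2t$, $f(n)=-T\log n$ and $w_n=1/n$. Here $u_n=T\log(1-1/n)$ is
increasing and concave, so $\theta_n=u_{n+h}-u_n$ is decreasing in $n$. For $n>a$ we
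have $-T/a\le u_n<0$, so we may take $U=T/\sqrt t$. Moreover, since $e^{u_n/T}=1-1/n$,
\[
hT\,\frac{w_nw_{n+h}}{\theta_n}
=\frac{e^{u_{n+h}/T}-e^{u_n/T}}{u_{n+h}/T-u_n/T}.
\]
This is the mean of $e^y$ over $[u_n/T,u_{n+h}/T]$, so it increases with $n$ and is at
most $1$. Thus we may take $W=1/T$. As $\sum_{n>a}n^{-2}<1/\sqrt t$, the lemma and the
inequality of arithmetic and geometric means give
\begin{align*}
\Big|\sum_{a<n\le b}n^{-s}\Big|
&\le\Big(\frac T{\sqrt t}+1\Big)^{1/2}
\Big(\frac1{\sqrt t}+\frac{1.8\log4t}T\Big)^{1/2}\\
&\le\frac1{\sqrt{2\pi}}+\frac{1+1.8\log4t}{2\sqrt T}
\le0.399+\frac{2.26L+4.39}{\sqrt t}.
\end{align*}
The term $n=a$ is at most $1/\sqrt t$ in modulus, and \eqref{EM} gives
$|\zeta(s)-P(b)|\le0.016+0.13/\sqrt t$. Adding the three bounds and using $L>4.6$, we
obtain \eqref{tail}.

\subsection{The terms with $n\le\sqrt t$}
Let $k\ge3$ and $L\ge12(k-1)$, and put $x_j=t^{1/j}$. Consider the average
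\[
Q(x)=\frac1x\int_x^{2x}P(y)\,dy=\sum_{n\ge1}n^{-s}\min\big(1,(2-n/x)_+\big).
\]
It is continuous and piecewise smooth, with $Q'(x)=x^{-2}\sum_{x<n\le2x}n^{-it}$.
Therefore
\begin{equation}\label{split}
|\zeta(s)|\le|Q(x_k)|+\sum_{j=3}^k\int_{x_j}^{x_{j-1}}|Q'(x)|\,dx+|\zeta(s)-Q(x_2)|.
\end{equation}
Since $L\ge24$, the last term is less than $0.416$ by \eqref{tail}. Since
$x_k\ge e^8$, the bound \eqref{harmonic} and the concavity of the logarithm give
\[
|Q(x_k)|\le\log(\tfrac32x_k+1)+\gamma<L/k+0.983.
\]

Now let $3\le j\le k$ and $x_j\le x\le x_{j-1}$, and put $\beta_j=(j-1)!/(2\pi)$. The
function $f(y)=-T\log y$ has $|f^{(j)}(y)|=\beta_jt/y^j$. So Lemma~\ref{higher} of
order $j$ applies with
\[
a=\lfloor x\rfloor+1,\quad b=\lfloor2x\rfloor,\quad N=x,\quad
\lambda=\beta_jt/x^j,\quad R=2^j.
\]
Estimating the term $n=a$ trivially, we get
\[
|Q'(x)|\le\frac1{x^2}+\frac5{3x}\Big(\frac{\beta_jt}{x^j}\Big)^{1/(2^j-2)}
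+\frac{C_j\,x^{j/2-2}}{\sqrt{\beta_jt}},
\qquad C_j=5+0.3\cdot2^j\log(2x_{j-1}).
\]
The first term contributes at most $1/x_k<0.001$ to \eqref{split} in total. Integrate
the second over $[x_j,\infty)$ and the third over $[0,x_{j-1}]$. This gives
\begin{equation}\label{DE}
|\zeta(s)|\le\frac Lk+1.4+\sum_{j=3}^k(D_j+E_j),
\end{equation}
where
\[
D_j=\frac53\cdot\frac{2^j-2}j\,\beta_j^{1/(2^j-2)},\qquad
E_j=\frac{2C_j}{(j-2)\sqrt{\beta_jx_{j-1}}}.
\]

To bound $E_j$, put $\nu=\log x_{j-1}$. Then $\nu\ge12$, so
$C_j\le2^j(0.84+0.3\nu)\le0.37\cdot2^j\nu$. The quantity
$2^{j+1}/((j-2)\sqrt{\beta_j})$ decreases with $j$, and equals $16\sqrt\pi$ at $j=3$.
Hence
\[
E_j\le0.37\cdot16\sqrt\pi\,\nu e^{-\nu/2}\le0.37\cdot16\sqrt\pi\cdot12e^{-6}<\tfrac13.
\]
Next, $D_3=\frac{10}3\pi^{-1/6}<2.76$, and $D_4<35/6$ because $\beta_4<1$. For $j\ge5$
we have $\beta_j<(j-1)!\le(9/8)^{2^j-2}$ by induction, so $D_j\le\frac38(2^j-2)$. Thus
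$D_j+E_j$ is at most $3\cdot2^{j-3}+0.2$ for $j=3,4$, and at most $3\cdot2^{j-3}$ for
$j\ge5$. The sum in \eqref{DE} is therefore at most $3\cdot2^{k-2}-2.6$, and
\eqref{kth} follows. \qed

\section{Background results}\label{background}

In this section $a<b$ are integers and $N$ is a real number with $b-a\le N$.

\begin{lemma}[Differencing]\label{differencing}
For $a<n\le b$, let $z_n$ be complex numbers, and let $u_n$ be real numbers lying in an
interval of length $U$. Then
\[
\Big|\sum_n z_n\Big|^2\le(U+1)\bigg(\sum_n|z_n|^2
+2\sum_{1\le h<b-a}\Big|\sum_{a<n\le b-h}(1-|u_{n+h}-u_n|)_+\,
z_{n+h}\overline{z_n}\Big|\bigg).
\]
\end{lemma}

\begin{proof}
Let $\Phi(y)$ be the sum of the $z_n$ for which $u_n\le y<u_n+1$. Then $\Phi$ vanishes
outside an interval of length $U+1$, and
\[
\int\Phi=\sum_nz_n,\qquad
\int|\Phi|^2=\sum_{m,n}(1-|u_m-u_n|)_+\,z_m\overline{z_n}.
\]
Now apply the Cauchy--Schwarz inequality.
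\end{proof}

\begin{lemma}[Weighted second derivative test]\label{second}
Let $f(a),\dots,f(b)$ be real. Suppose that the numbers $u_n=f(n)-f(n-1)$, $a<n\le b$,
are strictly increasing and lie in an interval of length $U$. Let $w_n>0$ and $W>0$.
Suppose that for each $h\ge1$ the sequences
\[
\theta_n=u_{n+h}-u_n,\qquad c_n=\frac{w_nw_{n+h}}{\theta_n},\qquad(a<n\le b-h),
\]
are monotone, and that $c_n\le W/h$. Then
\[
\Big|\sum_{a<n\le b}w_ne(f(n))\Big|^2
\le(U+1)\Big(\sum_{a<n\le b}w_n^2+1.8\,W\log2N\Big).
\]
\end{lemma}

\begin{proof}
We use Abel's inequality in the following form. If $0\le g_n\le G$ on a finite interval
of integers, and $g_n$ is monotone or unimodal, then
\begin{equation}\label{abel}
\Big|\sum_ng_nz_n\Big|\le G\max_J\Big|\sum_{n\in J}z_n\Big|,
\end{equation}
where $J$ runs over the subintervals. Indeed, the sum equals
$\int_0^G\sum_{g_n>y}z_n\,dy$, and each set $\{n:g_n>y\}$ is an interval.

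Apply Lemma~\ref{differencing} with $z_n=w_ne(f(n))$. The inner sum belonging to $h$ is
\[
\Sigma_h=\sum_{\theta_n<1}c_n\,p(\theta_n)\,v_n,\qquad
p(\theta)=\theta(1-\theta),\quad v_n=e(f(n+h)-f(n)),
\]
and the range of summation is an interval. Since $v_{n-1}=e(-\theta_n)v_n$, we have
\[
p(\theta_n)v_n=\tfrac12\big(p(\theta_n)-iq(\theta_n)\big)(v_n-v_{n-1}),
\qquad q(\theta)=\theta(1-\theta)\cot\pi\theta.
\]
On $(0,1)$ the function $p$ is unimodal with maximum $1/4$, while $q$ decreases from
$1/\pi$ to $-1/\pi$. To see the latter, note that $q(1-\theta)=-q(\theta)$, and that
for $0<\theta\le1/2$,
\[
q'(\theta)\sin^2\pi\theta
=(1-2\theta)\sin\pi\theta\cos\pi\theta-\pi\theta(1-\theta)<0.
\]
The sum of $v_n-v_{n-1}$ over any interval has modulus at most $2$. We apply
\eqref{abel} with each of the weights $p(\theta_n)$, $q(\theta_n)_+$ and
$(-q(\theta_n))_+$, and find that for every interval $J$ on which $\theta_n<1$,
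\[
\Big|\sum_{n\in J}p(\theta_n)v_n\Big|\le\frac14+\frac2\pi<0.9.
\]
One more use of \eqref{abel}, with the weights $c_n$, gives $|\Sigma_h|\le0.9W/h$.
Finally, $\sum_{h<b-a}1/h<\log N+\gamma<\log2N$.
\end{proof}

\begin{lemma}[$k$-th derivative test]\label{higher}
Let $k\ge2$, $\lambda>0$ and $R\ge1$. Let $f$ be a real function with $k$ continuous
derivatives on $[a,b]$, such that $f^{(k)}$ is monotone and
$\lambda/R\le|f^{(k)}|\le\lambda$. Then
\[
\Big|\sum_{a<n\le b}e(f(n))\Big|\le\frac53N\lambda^{1/(2^k-2)}+C\lambda^{-1/2},
\qquad C=5+0.3R\log2N.
\]
\end{lemma}

\begin{proof}
Call the sum $S$. We use induction on $k$, keeping $N$ and $R$ fixed. Replacing $f$ by
$-f$ if necessary, we may suppose that $f^{(k)}>0$.

For $k=2$, use Lemma~\ref{second} with $w_n=1$. Here
\[
\theta_n=\int_0^1\!\int_0^hf''(n-1+y+z)\,dz\,dy
\]
is monotone in $n$ and at least $h\lambda/R$. So we may take $U=\lambda N$ and
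$W=R/\lambda$, which gives
\[
|S|^2\le\big(N\lambda^{1/2}+\lambda^{-1/2}\big)
\big(N\lambda^{1/2}+1.8R\log(2N)\,\lambda^{-1/2}\big).
\]
The claim follows from $\sqrt{AB}\le\frac32A+\frac16B$.

Suppose that the lemma holds for $k$, and let $f$ satisfy its hypotheses for $k+1$. We
may assume that $\lambda<1$, since $|S|\le N$. Put $H=\lambda^{-1/(2^k-1)}$, so that
\[
(H\lambda)^{1/(2^k-2)}=\frac1H,\qquad H^{-1/2}=\lambda^{1/(2^{k+1}-2)},
\qquad H\le\frac1\lambda.
\]
For $1\le h<b-a$, the $k$-th derivative of $f(x+h)-f(x)$ on $[a,b-h]$ is
$\int_0^hf^{(k+1)}(x+y)\,dy$. It is monotone and lies between $h\lambda/R$ and
$h\lambda$. If also $h<H$, the induction hypothesis gives
\[
\Big|\sum_{a<n\le b-h}e(f(n+h)-f(n))\Big|\le\frac{5N}{3H}+\frac C{\sqrt{h\lambda}}.
\]
Comparison with integrals over $[0,H]$ shows that
\[
2\sum_{1\le h<H}\Big(1-\frac hH\Big)\le H,\qquad
2\sum_{1\le h<H}\Big(1-\frac hH\Big)\frac1{\sqrt h}\le\frac83\sqrt H.
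\]
Hence Lemma~\ref{differencing}, with $u_n=n/H$ and $U=N/H$, yields
\[
|S|^2\le\Big(\frac NH+1\Big)\cdot\frac83\Big(N+C\sqrt{H/\lambda}\Big)
=\frac83\Big(\frac N{\sqrt H}+\sqrt H\Big)
\Big(\frac N{\sqrt H}+\frac C{\sqrt\lambda}\Big).
\]
Since $8/3<(5/3)^2$ and $H\le1/\lambda$, the inequality of arithmetic and geometric
means gives
\[
|S|\le\frac53\cdot\frac N{\sqrt H}+\frac56\cdot\frac{1+C}{\sqrt\lambda}.
\]
As $C\ge5$, we have $\frac56(1+C)\le C$, and the induction is complete.
\end{proof}

\end{document}
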